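\documentclass[10pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}
\newtheorem{exam}[thrm]{Example}
\numberwithin{equation}{section}

\newcommand{\LC}{\nabla^g}
\newcommand{\dn}{d^{\nabla}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Curvature identities and the square of the torsion]{The curvature identities on a $Spin(7)$--manifold and the Clifford square of the torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of the following theorem of Ivanov and Petkov: on a compact $Spin(7)$--manifold whose Lee form satisfies $d\theta\in spin(7)$, the torsion connection is Ricci flat with pair symmetric curvature exactly when its torsion is parallel for the Levi-Civita connection. Both implications are reduced to one pointwise computation with the square of the torsion acting on spinors. It is shown at the same time that compactness is not needed, and that these conditions are equivalent to the Riemannian first Bianchi identity.
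\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A supersymmetric background of the heterotic string carries a spinor which is parallel for a metric connection with torsion 3-form \cite{Str,GMW}. In dimension eight a chiral spinor of this kind defines a $Spin(7)$--structure $\Phi$. Conversely, Ivanov \cite{I} proved that every $Spin(7)$--structure is preserved by exactly one metric connection $\nabla$ whose torsion $T$ is a 3-form. It is called the torsion connection.

When $T=0$, the curvature $R$ of $\nabla$ is Ricci flat and pair symmetric, $R\in S^2\Lambda^2$, and it obeys the Riemannian first Bianchi identity. It is natural to ask which non-zero torsions allow the same properties. The main result of \cite{IP} gives an answer under a condition on the Lee form $\theta$.

\begin{thrm}\cite[Theorem~1.3]{IP}\label{IPmain}
Let $(M,\Phi)$ be a compact $Spin(7)$--manifold with $d\theta\in spin(7)$. Then $R\in S^2\Lambda^2$ and $Ric=0$ if and only if $\LC T=0$. In this case $dT=\delta T=0$ and $\nabla\theta=0$.
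\end{thrm}

The proof in \cite{IP} uses the contraction identities of $\Phi$ to compute $\delta T$ and the scalar curvature, and then to show that $\theta$ has constant length. A Bochner type computation gives $\nabla\theta=0$. These last two steps are carried out once for each implication. Finally, the decomposition of $\Lambda^4$ under $Spin(7)$ and an integration over $M$ give $dT=0$.

The purpose of this note is to give a simpler proof. It yields the following stronger statement, in which $\sigma$ is the 4-form quadratic in $T$ defined in \eqref{sigma}.

\begin{thrm}\label{main}
Let $(M,\Phi)$ be a $Spin(7)$--manifold, not necessarily compact or complete. The following conditions are equivalent:
\begin{itemize}
\item[a)] $d\theta\in spin(7)$, $R\in S^2\Lambda^2$ and $Ric=0$;
\item[b)] $\LC T=0$;
\item[c)] $\nabla T=0$ and $\sigma=0$;
\item[d)] $d\theta\in spin(7)$ and $R$ satisfies the Riemannian first Bianchi identity.
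\end{itemize}
If they hold, then $dT=\delta T=0$ and $\nabla\theta=0$.
\end{thrm}

\begin{cor}\label{cor}
If $d\theta=0$, then each of the conditions a)--d) implies $\nabla\theta=\LC\theta=0$.
\end{cor}

These two statements contain Theorem~\ref{IPmain}, as well as Corollary~1.4, Theorem~1.5 and Corollary~1.6 of \cite{IP}.

The idea is to regard $T$ as a map between the two half-spin bundles. Each of a) and b) makes the parallel spinor $\psi$ an eigenspinor of $T^2$, with eigenvalue $\lambda$ say. This is equivalent to $(\theta\lrcorner T)\psi=0$. We differentiate the last equation once and take a trace. The outcome is $\tr(T^2-\lambda)^2=0$, from which the theorem follows. The argument needs no Bochner formula, no scalar curvature formula for $Spin(7)$--structures, no decomposition of $\Lambda^4$ and no integration.

Several ingredients are known. The formula for the Ricci tensor in terms of a parallel spinor is due to Friedrich and Ivanov \cite{FI}. The constancy of $|T|$ in Lemma~\ref{const} is due to Ivanov and Stanchev \cite{IS}. Both are proved again below. The closest use of spinors is that of Puhle \cite{Pu}, who assumes $\nabla T=0$ and expresses the Ricci tensor through the action of $T^2$; here $\nabla T=0$ is a conclusion. Witt \cite{W} studied the 3-forms which act as isometries between the half-spin modules. The role of the 2-form $\theta\lrcorner T$, and the equation $\nabla_\theta\theta=0$, are already present in \cite{IP}. The new point is Proposition~\ref{key}.

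\begin{rmrk}
The manifolds satisfying c) are classified locally by Moroianu and Schwahn \cite{MS}. For a $G_2$ counterpart of the implication a)$\Rightarrow$c), see \cite[Theorem~1.2]{IPU}. We use neither result.
\end{rmrk}

Section~\ref{closed} is not needed for Theorem~\ref{main}. It recovers in the same notation the two theorems of \cite{IP} on closed torsion. Example~\ref{s7} shows that the condition on $d\theta$ cannot be removed from a) or d).

\begin{conv}
Manifolds are connected, and vectors are identified with 1-forms. We denote by $\{e_i\}$ an orthonormal basis and write $\nabla_i=\nabla_{e_i}$. For a form $\alpha$ we put $\alpha_v=v\lrcorner\alpha$ and $\alpha_i=e_i\lrcorner\alpha$. The monomials $e_{i_1}\wedge\dots\wedge e_{i_k}$ are orthonormal, so that $|T|^2=\frac16T_{ijk}T_{ijk}$. Repeated indices are summed in formulas for tensor components. In formulas with spinors all sums are written explicitly.
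\end{conv}

\section{Preliminaries}

Let $\nabla=\LC+\frac12T$ be a metric connection with torsion 3-form $T$ on a Riemannian manifold. We take $R(x,y,z,v)=g([\nabla_x,\nabla_y]z-\nabla_{[x,y]}z,v)$ and $Ric(x,y)=\sum_iR(e_i,x,y,e_i)$, and we put
\begin{equation}\label{sigma}
\sigma=\frac12\sum_iT_i\wedge T_i,\qquad \dn=\sum_ie_i\wedge\nabla_i .
\end{equation}
The following standard identities hold for any such connection and any 1-form $X$ (see \cite[Section~2]{FI} and \cite[Section~2]{IS}):
\begin{gather}
\LC_vT=\nabla_vT+\tfrac12\sigma_v,\qquad dT=\dn T+2\sigma,\qquad dX=\dn X+T_X,\label{dT}\\
R(v,x,y,z)+R(v,y,z,x)+R(v,z,x,y)=\big(\tfrac12(dT)_v+\nabla_vT\big)(x,y,z),\label{bi}\\
Ric^g_{ij}=Ric_{ij}+\tfrac12\delta T_{ij}+\tfrac14T_{iab}T_{jab},\qquad Ric_{ij}-Ric_{ji}=-\delta T_{ij}.\label{rics}
\end{gather}

We write $R\in S^2\Lambda^2$ if $R(x,y,z,v)=R(z,v,x,y)$. In that case the left side of \eqref{bi} is a 4-form, and therefore $\nabla T$ is a 4-form. The Riemannian first Bianchi identity is equivalent to the vanishing of the left side of \eqref{bi}, and it implies $R\in S^2\Lambda^2$.

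\begin{lemma}\cite{IS}\label{const}
If $\nabla T$ is a 4-form and $Ric=0$, then $|T|$ is constant.
\end{lemma}
\begin{proof}
By \eqref{dT}, $\LC T$ is a 4-form, so $\delta T=0$. Hence $Ric^g_{ij}=\frac14T_{iab}T_{jab}$ and $Scal^g=\frac32|T|^2$. The contracted second Bianchi identity of $g$ gives
\[
\tfrac34e_j(|T|^2)=\LC_iRic^g_{ij}=\tfrac14T_{iab}\LC_iT_{jab}=-\tfrac14T_{iab}\LC_jT_{iab}=-\tfrac34e_j(|T|^2).\qedhere
\]
\end{proof}

\section{$Spin(7)$--structure}

We recall the spinorial description of a $Spin(7)$--structure; see \cite{LM,Mer}.

\subsection{Clifford multiplication in dimension eight}
The real spinor module is an orthogonal sum $S=S^+\oplus S^-$ with $\dim S^\pm=8$. Forms act faithfully on $S$, with $v^2=-|v|^2$, and forms of positive degree act with zero trace. Odd forms interchange $S^+$ and $S^-$. Forms of degree 1 and 2 are skew-symmetric, and those of degree 3 and 4 are symmetric. For $0\ne\xi\in S^\pm$ we have $|v\xi|=|v||\xi|$, so $v\mapsto v\xi$ is an isomorphism of $\mathbb R^8$ onto $S^\mp$.

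For a $k$-form $\alpha$ one has $v\alpha=v\wedge\alpha-\alpha_v$ and $\alpha v=(-1)^k(v\wedge\alpha+\alpha_v)$. Thus, if $\gamma$ is a 3-form and $A$ is a 4-form,
\begin{equation}\label{cl}
v\gamma+\gamma v=-2\gamma_v,\qquad Av-vA=2A_v,\qquad \sum_ie_i\alpha_i=k\alpha .
\end{equation}
Two distinct monomials of degree three anticommute unless they have exactly one index in common. This gives the well known formula (see \cite{Ag}) for the square of a 3-form,
\begin{equation}\label{sq}
T^2=|T|^2-2\sigma .
\end{equation}
The maps $T:S^+\to S^-$ and $T:S^-\to S^+$ are adjoint to each other. Hence \emph{$T^2$ has the same eigenvalues, with multiplicities, on $S^+$ and on $S^-$.} In particular its trace on $S^-$ is $\frac12\tr T^2=8|T|^2$. By polarization, for 3-forms $\gamma,T$ and a unit spinor $\psi\in S^+$,
\begin{equation}\label{trace}
\sum_i\la\gamma e_i\psi,Te_i\psi\ra=8\la\gamma,T\ra .
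\end{equation}

\begin{lemma}\label{four}
Let $A$ be a 4-form and $0\neq\xi\in S^\pm$. If $A_v\xi=0$ for all $v$, then $A$ vanishes on $S^\mp$.
\end{lemma}
\begin{proof}
By \eqref{cl}, $4A\xi=\sum_ie_iA_i\xi=0$, and then $Av\xi=vA\xi+2A_v\xi=0$ for all $v$.
\end{proof}

\subsection{The fundamental form}
A $Spin(7)$--structure on an 8-manifold determines a metric, a spin structure and a unit spinor field $\psi\in S^+$ with stabilizer $Spin(7)$. Its fundamental 4-form $\Phi$, with the sign used in \cite{IP}, satisfies $\la A,\Phi\ra=\la A\psi,\psi\ra$ for all 4-forms $A$. Moreover $*\Phi=\Phi$, $|\Phi_v|^2=7|v|^2$ and
\[
spin(7)=\{\alpha\in\Lambda^2:\alpha\psi=0\}.
\]
The Lee form is $\theta=\frac17*(\delta\Phi\wedge\Phi)$. Equivalently, $\la v\wedge\delta\Phi,\Phi\ra=-7\theta(v)$.

\section{The $Spin(7)$--connection with skew-symmetric torsion}

By \cite[Theorem~1.1]{I}, there is a unique metric connection $\nabla$ with torsion 3-form such that $\nabla\Phi=0$, or equivalently $\nabla\psi=0$. Its torsion is $T=\delta\Phi+\frac76\theta\lrcorner\Phi$. We put
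\[
X=-\tfrac76\theta,\qquad \lambda=|X|^2,\qquad N=T^2-\lambda\in End(S).
\]

\subsection{The torsion}
For every vector $v$ we have
\[
\la T\psi,v\psi\ra=-\la v\wedge T,\Phi\ra=7\theta(v)-\tfrac{49}6\theta(v)=\la X,v\ra .
\]
Since the spinors $v\psi$ fill $S^-$ and $\psi$ is parallel, it follows that
\begin{equation}\label{lee}
T\psi=X\psi,\qquad (\nabla_vT)\psi=(\nabla_vX)\psi .
\end{equation}
By \eqref{cl}, $T^2\psi=TX\psi=-XT\psi-2T_X\psi=\lambda\psi-2T_X\psi$. Together with \eqref{sq} and \eqref{cl}, this gives
\begin{equation}\label{N}
N\psi=-2T_X\psi,\qquad 2\sigma=|T|^2-\lambda-N,\qquad 4\sigma_v=vN-Nv .
\end{equation}

\subsection{The Ricci tensor}
Let $Ric(v)$ be the 1-form $Ric(v,\cdot)$. As $\psi$ is parallel,
\[
\frac12\sum_{i,j,k}R(v,e_i,e_j,e_k)\,e_ie_je_k\psi=0 .
\]
The terms with three distinct indices add up to the 3-form \eqref{bi}, and the other terms add up to $-Ric(v)$. We obtain the formula of Friedrich and Ivanov \cite{FI},
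\begin{equation}\label{ric}
Ric(v)\psi=\big(\tfrac12(dT)_v+\nabla_vT\big)\psi .
\end{equation}

\section{Proof of Theorem~\ref{main}}

We treat a) and b) together. Each of them will be seen to imply, for a constant $\kappa$,
\begin{equation}\label{H}
A:=\nabla T\ \text{ is a 4-form, and }\ A_v\psi=-\kappa\,\sigma_v\psi\ \text{ for all } v .
\end{equation}

\begin{lemma}\label{skew}
If \eqref{H} holds, then $(\dn X)\psi=-4\kappa\,T_X\psi$ and $(dX)\psi=(1-4\kappa)\,T_X\psi$.
\end{lemma}
\begin{proof}
By \eqref{lee}, $(\nabla_iX)\psi=-\kappa\sigma_i\psi$. Multiply by $e_i$, sum over $i$ and use \eqref{N} to get
\[
(\dn X+\delta X)\psi=-4\kappa\,\sigma\psi=-4\kappa\,T_X\psi+2\kappa(\lambda-|T|^2)\psi .
\]
A 2-form maps $\psi$ into $\psi^\perp$, so the components orthogonal to $\psi$ give the first formula. The second one follows from \eqref{dT}.
\end{proof}

\begin{prop}\label{key}
Suppose that \eqref{H} holds with $\kappa\neq0$, that $|T|$ is constant and that $T_X\psi=0$. Then $\sigma=0$ and $\nabla T=0$.
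\end{prop}
\begin{proof}
By \eqref{N} we have $N\psi=0$. Hence \eqref{lee}, \eqref{H} and \eqref{N} yield
\begin{equation}\label{nX}
A_v\psi=(\nabla_vX)\psi=\tfrac\kappa4\,Nv\psi .
\end{equation}
Put $\gamma=\nabla_XT=A_X$. Since $NX\psi=NT\psi=TN\psi=0$ and $|T|$ is constant,
\begin{equation}\label{gamma}
\gamma\psi=0,\qquad \la\gamma,T\ra=0 .
\end{equation}

Fix a point. The operator $N$ is symmetric on $S^-$, so there is an orthonormal basis $\{e_i\}$ with $Ne_i\psi=\mu_ie_i\psi$. Then \eqref{nX} says that $\nabla_iX=\frac\kappa4\mu_ie_i$. Since $A$ is a 4-form,
\[
\nabla_i(X\lrcorner T)=(\nabla_iX)\lrcorner T+X\lrcorner A_i=\tfrac\kappa4\mu_iT_i-\gamma_i .
\]
Therefore the derivative of $T_X\psi=0$ is $\frac\kappa4\mu_iT_i\psi=\gamma_i\psi$. In view of \eqref{cl} and $\gamma\psi=0$, this reads
\begin{equation}\label{der}
\tfrac\kappa4\,\mu_i\,(Te_i\psi+e_iT\psi)=\gamma e_i\psi=-2\gamma_i\psi .
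\end{equation}
Take the scalar product of \eqref{der} with $Te_i\psi-e_iT\psi$ and sum over $i$. On the left side we have $|Te_i\psi|^2-|e_iT\psi|^2=(\mu_i+\lambda)-\lambda=\mu_i$. On the right side we apply \eqref{trace}, \eqref{cl} and \eqref{gamma}. The result is
\[
\frac\kappa4\sum_i\mu_i^2=\sum_i\la\gamma e_i\psi,Te_i\psi\ra+2\sum_i\la\gamma_i\psi,e_iT\psi\ra
=8\la\gamma,T\ra-6\la\gamma\psi,T\psi\ra=0 .
\]
Thus $T^2=\lambda$ on $S^-$, and so also on $S^+$. Now \eqref{sq} gives $\sigma=0$ and $T^2=|T|^2$.

It remains to show $A=0$. We may assume that the constant $|T|$ is not zero, so that $T\psi$ is a nowhere vanishing section of $S^-$. By \eqref{H}, $A_v\psi=0$. Differentiating $T^2\psi=|T|^2\psi$, we get $A_vT\psi=-TA_v\psi=0$. Lemma~\ref{four}, applied to $\psi$ and to $T\psi$, shows that $A$ vanishes on $S^-$ and on $S^+$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Corollary~\ref{cor}}\mbox{}

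a)$\Rightarrow$c). Since $R\in S^2\Lambda^2$, the tensor $A=\nabla T$ is a 4-form, and $dT=4A+2\sigma$ by \eqref{dT}. As $Ric=0$, formula \eqref{ric} becomes $(3A_v+\sigma_v)\psi=0$. This is \eqref{H} with $\kappa=\frac13$. The condition $d\theta\in spin(7)$ means $(dX)\psi=0$, so $T_X\psi=0$ by Lemma~\ref{skew}. The norm of $T$ is constant by Lemma~\ref{const}, and Proposition~\ref{key} applies.

b)$\Rightarrow$c). Here $|T|$ is constant and $\nabla T=-\frac12\sigma$, which gives \eqref{H} with $\kappa=\frac12$. Also $dT=\delta T=0$. Hence $Ric=\nabla X$ by \eqref{ric} and \eqref{lee}, and this tensor is symmetric by \eqref{rics}. So $\dn X=0$, Lemma~\ref{skew} gives $T_X\psi=0$, and Proposition~\ref{key} applies again.

c)$\Rightarrow$b) and d). By \eqref{dT}, $\LC T=0$, so $dT=\delta T=0$. The right side of \eqref{bi} vanishes, which is the Bianchi identity. Condition \eqref{H} holds for every $\kappa$, and Lemma~\ref{skew} with $\kappa=\frac14$ gives $d\theta\in spin(7)$. We also note that $\nabla\theta=0$ by \eqref{lee}.

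d)$\Rightarrow$a). The Bianchi identity implies $R\in S^2\Lambda^2$, and it implies $Ric=0$ by \eqref{bi} and \eqref{ric}. This proves Theorem~\ref{main}.

Finally, $\LC\theta$ and $\nabla\theta$ have the same symmetric part. So $\nabla\theta=0$ and $d\theta=0$ give $\LC\theta=0$, which proves Corollary~\ref{cor}.\qed

\section{$Spin(7)$--manifolds with closed torsion}\label{closed}

The formulas of Section~4 also shorten the proofs of the two results of \cite{IP} on closed torsion. Here we keep the strategy of that paper, namely Stokes' theorem and the maximum principle.

\begin{thrm}\cite[Theorems~1.1 and 1.2]{IP}
Let $(M,\Phi)$ be a compact $Spin(7)$--manifold.
\begin{itemize}
\item[i)] $dT=0$ if and only if $Ric=-\frac76\nabla\theta$. In this case $d\theta\in spin(7)$ and $\delta T=\frac76\dn\theta$.
\item[ii)] If $dT=0$, then the following six conditions are equivalent, and they imply $\delta T=0$:
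\[
Ric=0,\quad \nabla\theta=0,\quad Scal=0,\quad \delta\theta=0,\quad |T|=const,\quad Scal^g=const.
\]
\end{itemize}
\end{thrm}
\begin{proof}
i) By \eqref{ric} and \eqref{lee}, $Ric=\nabla X$ exactly when $(dT)_v\psi=0$ for all $v$. In that case $dT$ vanishes on $S^-$ by Lemma~\ref{four}. The volume form acts by opposite signs on $S^\pm$, so $*dT=\pm dT$ and $\int_M|dT|^2=\pm\int_MdT\wedge dT=0$.

Now let $dT=0$. Then $\dn T=-2\sigma$, and $\delta T=-\dn X$ by \eqref{rics}. Multiplying the second equation of \eqref{lee} for $v=e_i$ by $e_i$ and summing, we find $(\dn T+\delta T)\psi=(\dn X+\delta X)\psi$. By \eqref{N} and \eqref{dT} this is $(\lambda-|T|^2-\delta X)\psi=2(dX)\psi$. Hence $d\theta\in spin(7)$ and
\begin{equation}\label{scal}
Scal=-\delta X=|T|^2-\lambda,\qquad Scal^g=Scal+\tfrac32|T|^2 .
\end{equation}

ii) By i), the first two conditions are equivalent. They make $\lambda$ constant, so they imply the other four by \eqref{scal}, and they give $\delta T=0$.

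For the converse, note that $dT=0$ gives $T_{iab}\LC_iT_{jab}=e_j(|T|^2)$. Take the divergence of \eqref{rics}, using $\delta^2=0$ and the contracted second Bianchi identity of $g$. We get
\[
\nabla_iRic_{ij}=\LC_iRic_{ij}-\tfrac14\delta T_{ab}T_{jab}=\tfrac12e_j(Scal+|T|^2).
\]
Since $Ric=\nabla X$, it follows that
\[
\nabla_i\nabla_i\lambda-X(Scal+|T|^2)=2Ric_{ij}Ric_{ij}\ge0 .
\]
By \eqref{scal}, each of the last four conditions gives $Scal+|T|^2=c\lambda+c'$ with constants $c,c'$. The strong maximum principle shows that $\lambda$ is constant, and then $Ric=0$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{main} removes compactness from Theorem~\ref{IPmain}. The condition on the Lee form, on the other hand, is necessary.

\begin{exam}\label{s7}
\textnormal{The round sphere $S^7$ carries a flat metric connection with non-zero torsion 3-form, found by Cartan and Schouten (see \cite{AF}). The product connection on $S^7\times S^1$ has a global parallel orthonormal frame. It is therefore the torsion connection of the $Spin(7)$--structure for which this frame is adapted; the analogous $G_2$--structures on $S^7$ are discussed in \cite{AF}. Here $R=0$, so all the curvature conditions in a) and d) hold. But $T\neq0$ is not $\LC$-parallel, because $b_3(S^7\times S^1)=0$. By Theorem~\ref{main}, $d\theta$ is not a section of $spin(7)$.}
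\end{exam}

We do not know whether every compact $Spin(7)$--manifold with $R\in S^2\Lambda^2$, $Ric=0$ and $\LC T\neq0$ is locally isometric to the product of a round 7-sphere and a line.

\end{document}
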